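\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}

\title[sharp weighted Hilbert inequalities]{A formula for the Montgomery--Vaughan constant, and sharp forms of the weighted Hilbert inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact min-max formula for the optimal constant in the weighted Hilbert inequality of Montgomery and Vaughan. It expresses the constant as a limit of algebraic numbers with an explicit error term, so the constant is computable. We solve two more general forms of the problem in closed form. For points at the centres of disjoint intervals the optimal constant is $4$. For arbitrary points and prescribed moduli of the coefficients, the maximum of the Hilbert form is an entropy integral, and this characterizes all weights for which a Hilbert inequality holds.
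\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

For distinct real numbers $\lambda_1,\dots,\lambda_N$ and $w\in\mathbb{C}^N$, write
\[
\HH(w)=\sum_{m\neq n}\frac{w_m\overline{w_n}}{\lambda_m-\lambda_n},\qquad \delta_n=\min_{m\neq n}|\lambda_m-\lambda_n|.
\]
Montgomery and Vaughan \cite{MoVa} proved that
\begin{equation}
\label{eq:MV}
|\HH(w)|\leq C\sum_n\frac{|w_n|^2}{\delta_n}
\end{equation}
with an absolute constant. Throughout, $C$ is the least such constant, and $C_N$ is the least constant valid for at most $N$ points.

Finding $C$ is Problem 21 in the Appendix of \cite{Mo}. Schur's theorem \cite{Sch} for $\lambda_n=n$ gives $C\geq\pi$. The upper bound $3\pi/2$ of \cite{MoVa} was lowered to about $4.1325$ by Preissmann \cite{Pr}, and Selberg reported a bound of $3.2$ whose proof was never published. Yangjit \cite{Ya} found a barrier for the method of \cite{MoVa,Pr}, and Carneiro and Littmann \cite{CaLi} proved \eqref{eq:MV} by Fourier analysis. It was long expected that $C=\pi$. Rodgers \cite{Ro} recently disproved this by placing one isolated point beside a fine cloud of points, and his numerical study of $C_N$ suggested a value near $3.143$. The numbers $C_N$ bound $C$ only from below, and no method seems to have been known for approximating $C$ to a prescribed accuracy.

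We give one. It rests on the fact that \eqref{eq:MV} improves itself: two positive terms can be added to its left side without changing the constant. A \emph{configuration} $B$ is a nonempty finite set of points $\lambda_n$ with weights $c_n>0$ such that $|\lambda_m-\lambda_n|\geq\max(c_m,c_n)$ for $m\neq n$. Put
\[
E_B=\bigcup_n(\lambda_n-c_n,\lambda_n+c_n),\qquad V_m=\int_{\R\setminus E_B}\frac{dt}{(t-\lambda_m)^2}.
\]
For $\kappa>0$ let $\Lambda(B,\kappa)$ be the least $\mu$ such that, for all $w$,
\begin{equation}
\label{eq:improved}
|\HH(w)|+\kappa\sum_nV_n|w_n|^2+\frac{1}{\kappa|E_B|}\Big|\sum_nw_n\Big|^2\leq\mu\sum_n\frac{|w_n|^2}{c_n}.
\end{equation}
This is the largest eigenvalue of an explicit Hermitian matrix. Finally set
\[
K_N=\inf_{\kappa>0}\ \sup_{\#B\leq N}\Lambda(B,\kappa).
\]

\begin{theorem}
\label{thm:main}
\textup{(a)} We have $C=\min_{\kappa>0}\sup_B\Lambda(B,\kappa)$. In particular equality never holds in \eqref{eq:MV} for $w\neq0$.

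\textup{(b)} For every integer $k\geq14$ and $N=k^{2k}$,
\[
K_N\leq C\leq\frac{kK_N+20}{k-13}.
\]
Each $K_N$ is an algebraic number that can be found by a finite algorithm. Hence $C$ is a computable real number.

\textup{(c)} For $N\geq3$ we have $C-C_N\ll(\log\log N/\log N)^{1/3}$.
\end{theorem}

We do not obtain a closed form for $C$, and the convergence proved in (b) is too slow to yield digits in practice. Remark \ref{rem:equal} states a conjecture that would make the formula fully explicit.

The intervals of length $\delta_n$ centred at the $\lambda_n$ are disjoint. If this is all that one assumes about the weights, the same method does give the optimal constant in closed form.

\begin{theorem}
\label{thm:sharp}
\textup{(a)} If $l_n,r_n>0$ and the intervals $I_n=(\lambda_n-l_n,\lambda_n+r_n)$ are disjoint, then
\begin{equation}
\label{eq:intervals}
|\HH(w)|\leq\sum_n\Big(\frac1{l_n}+\frac1{r_n}\Big)|w_n|^2 .
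\end{equation}
In particular $|\HH(w)|\leq4\sum_n|w_n|^2/|I_n|$ when each $\lambda_n$ is the centre of $I_n$, and the constant $4$ is best possible.

\textup{(b)} Let $c_n>0$ be arbitrary and $N\geq2$. Let $A$ be the matrix with zero diagonal and entries $\sqrt{c_mc_n}/(\lambda_m-\lambda_n)$, and let $\beta$ be the largest Euclidean norm of a column of $A$. Then $\beta\leq\|A\|\leq2\beta$, and the constant $2$ is best possible.
\end{theorem}

If $\lambda_1<\dots<\lambda_N$, optimizing the endpoints in \eqref{eq:intervals} gives the equivalent form
\[
|\HH(w)|\leq\sum_{n<N}\frac{(|w_n|+|w_{n+1}|)^2}{\lambda_{n+1}-\lambda_n},
\]
whose constant $1$ is therefore sharp. Part (a) contains $C\leq4$. Part (b) and the estimate $\sum_{n\neq m}\delta_m\delta_n/(\lambda_m-\lambda_n)^2\leq\pi^2/3$ (\cite{Pr}, see also \cite[\S2]{Ya}) give $C\leq2\pi/\sqrt3$.

Every weighted Hilbert inequality bounds $\HH(w)$ in terms of the moduli $|w_n|$. Our last theorem finds the best bound of this kind.

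\begin{theorem}
\label{thm:entropy}
Fix $N\geq2$ and the points $\lambda_n$.

\textup{(a)} Given $a_n>0$, let $g_n(x)=a_n/(x-\lambda_n)^2$ and $G=\sum_ng_n$. Then
\begin{equation}
\label{eq:entropy}
\max_{|w_n|^2=a_n}|\HH(w)|=\frac1{2\pi}\int_\R\sum_ng_n(x)\log\frac{G(x)}{g_n(x)}\,dx.
\end{equation}

\textup{(b)} Given $q_n>0$, the inequality $|\HH(w)|\leq\sum_nq_n|w_n|^2$ holds for all $w$ if and only if there are measurable functions $p_n\geq0$ on $\R$ with $\sum_np_n\leq1$ and
\[
\frac1{2\pi}\int_\R\log\frac1{p_n(x)}\,\frac{dx}{(x-\lambda_n)^2}\leq q_n\quad\text{for every }n.
\]
\end{theorem}

For example, Schur's inequality is the case $\lambda_n=n$, $p_n(x)=\sin^2(\pi x)/(\pi(x-n))^2$.

The closest earlier work on the matrices $A$ is that of Preissmann and L\'ev\^eque \cite{PrLe}. They showed that $\|A\|$ is monotone in the moduli of the entries, that $\det A$ is a sum over perfect matchings, and that $\|A\|\leq\sqrt3\,\beta$ when the $c_n$ are equal. Lemma \ref{lem:rec} below is a resolvent form of their Lemmas 1 and 2. The induction over subsets that we build on it is modelled on the treatment of matching polynomials by Heilmann and Lieb \cite{HeLi}, and the upper bound in Theorem \ref{thm:sharp}(b) can also be deduced by combining those two papers. Examples with two very different scales appear in \cite{Ro} and \cite{Ya}. Our lower bounds come from making the fine cloud out of copies of a nearly optimal example, so that the construction feeds on itself.

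\subsection*{Use of large language models}
This manuscript was written by a large language model. No proof in it relies on a computer calculation.

\section{A recursion and a proof of the sharp constants}
\label{sec:rec}

Let $S$ index a finite set of points, and write $d_{mn}=|\lambda_m-\lambda_n|$. Let $H$ be the matrix with zero diagonal and entries $1/(\lambda_m-\lambda_n)$. For a real vector $q$ put $Q=\diag(q)+iH$, so that
\[
w^*Qw=\sum_nq_n|w_n|^2-i\HH(w).
\]
The number $i\HH(w)$ is real and changes sign when $w$ is conjugated. Thus $Q\geq0$ if and only if $|\HH(w)|\leq\sum_nq_n|w_n|^2$ for all $w$.

Call $S$ \emph{stable for $q$} if $Q$ is positive definite; the empty set is stable. For stable $S$ define
\[
h_n(S,q)=(Q^{-1})_{nn},\qquad T(S,q)=\sum_{n\in S}h_n(S,q).
\]
We omit $q$ when it is clear. Subsets of a stable set are stable. Since $h_n=\sup_w|w_n|^2/w^*Qw$, the number $h_n(S)$ can only grow when $S$ is enlarged.

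\begin{lemma}
\label{lem:rec}
\textup{(a)} If $S$ is stable, then $T(S)$ is the least $t$ such that $|\sum_nw_n|^2\leq t\,w^*Qw$ for all $w$.

\textup{(b)} Let $m\in S$, and suppose that $S'=S\setminus\{m\}$ is stable. Then $S$ is stable if and only if
\begin{equation}
\label{eq:rec}
s=q_m-\sum_{n\in S'}\frac{h_n(S')}{d_{mn}^2}
\end{equation}
is positive, and in that case $h_m(S)=1/s$.
\end{lemma}

\begin{proof}
Let $Q$ be the matrix of a stable set, and let $x\in\R$ be different from its points. Put $v_n=1/(x-\lambda_n)$ and $D=\diag(v)$. Since $v_m-v_n=(\lambda_m-\lambda_n)v_mv_n$, we have $DQ-QD=i(vv^T-D^2)$. Multiplying by $Q^{-1}$ and taking the trace gives
\[
v^TQ^{-1}v=\sum_n\frac{h_n}{(x-\lambda_n)^2}.
\]
Multiplying by $x^2$ and letting $x\to\infty$ shows that $T=\mathbf 1^TQ^{-1}\mathbf 1$, which gives (a). Applied to $S'$ with $x=\lambda_m$, the identity shows that $s$ is the Schur complement of the block $S'$. This gives (b).
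\end{proof}

The recursion \eqref{eq:rec} contains no oscillation, so it allows us to compare different sets of points.

\begin{lemma}
\label{lem:compare}
\textup{(a)} Suppose that the disjoint union $B\cup F$ is stable for $q$, and that $U_m\leq\sum_{n\in F}h_n(F,q)/d_{mn}^2$ for $m\in B$. Then $B$ is stable for $q-U$, and $h_m(B,q-U)\leq h_m(B\cup F,q)$ for $m\in B$.

\textup{(b)} Suppose that $S$ is partitioned into sets $B_i$, each stable for $q-U$, and that
\[
\sum_{j\neq i}\sum_{n\in B_j}\frac{h_n(B_j,q-U)}{d_{mn}^2}\leq U_m\quad\text{for all $i$ and all }m\in B_i.
\]
Then $S$ is stable for $q$.

\textup{(c)} Suppose that the points are moved so that no $d_{mn}$ increases, that $q$ is unchanged, and that $S$ is stable before and after. Then no $h_n$ decreases.
\end{lemma}

\begin{proof}
Each part is an induction on the size of a subset $X$. We write $X'=X\setminus\{m\}$.

For (a), we prove the statement with $B$ replaced by $X\subset B$. By \eqref{eq:rec}, the induction hypothesis and the inequality $h_n(X'\cup F,q)\geq h_n(F,q)$ for $n\in F$,
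\[
0<\frac1{h_m(X\cup F,q)}\leq q_m-U_m-\sum_{n\in X'}\frac{h_n(X',q-U)}{d_{mn}^2}.
\]
Lemma \ref{lem:rec}(b) completes the step.

For (b), we prove that every $X\subset S$ is stable for $q$, with $h_m(X,q)\leq h_m(X\cap B_i,q-U)$ for $m\in X\cap B_i$. By the induction hypothesis, the points of $X'$ outside $B_i$ contribute at most $U_m$ to the sum in \eqref{eq:rec}. Hence
\[
q_m-\sum_{n\in X'}\frac{h_n(X',q)}{d_{mn}^2}\geq q_m-U_m-\sum_{n\in X'\cap B_i}\frac{h_n(X'\cap B_i,q-U)}{d_{mn}^2}=\frac1{h_m(X\cap B_i,q-U)},
\]
and Lemma \ref{lem:rec}(b) applies again.

For (c), the induction hypothesis shows that no term of the sum in \eqref{eq:rec} decreases.
\end{proof}

We will also use scaling. If the points are dilated by a factor $t>0$ and $q$ is divided by $t$, then each $h_n$ is multiplied by $t$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $q_n=1/l_n+1/r_n$, which is the integral of $(t-\lambda_n)^{-2}$ over $\R\setminus I_n$. For $m\neq n$ and $d=\lambda_n-\lambda_m$, the positive numbers $r_n(1-l_n/d)$ and $l_n(1+r_n/d)$ have sum $l_n+r_n$. So their product is at most $(l_n+r_n)^2/4$, and
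\begin{equation}
\label{eq:amgm}
\int_{I_n}\frac{dt}{(t-\lambda_m)^2}=\frac{l_n+r_n}{(d-l_n)(d+r_n)}\geq\frac{4}{q_nd_{mn}^2}.
\end{equation}
We claim that every subset $X$ is stable, with $h_m(X)\leq2/q_m$. If this holds for $X\setminus\{m\}$, then by \eqref{eq:amgm} and disjointness the sum in \eqref{eq:rec} is at most $q_m/2$. Thus $s\geq q_m/2$. The claim follows by induction, and with it \eqref{eq:intervals}.

The upper bound in (b) is proved in the same way with $q_n=2\beta/c_n$. If $h_n\leq c_n/\beta$ on $X\setminus\{m\}$, then the sum in \eqref{eq:rec} is at most $\beta/c_m$, so $X$ is stable and $h_m(X)\leq c_m/\beta$. The lower bound in (b) is trivial.

Now suppose that $|\HH(w)|\leq\mu_0\sum_n|w_n|^2/|I_n|$ for all families of disjoint intervals with centres $\lambda_n$. Take $\mu>\mu_0$ and $q_n=\mu/|I_n|$. Every family is then stable, with $h_n\leq|I_n|/(\mu-\mu_0)$. Let $\kappa$ be the supremum of $T/|J|$ over all intervals $J$ and all families contained in $J$. Then $0<\kappa<\infty$.

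Fix $0<\kappa'<\kappa$ and $D>1/2$. Divide $\{1/2\leq|t|\leq D\}$ into short intervals $J$, and place in each a scaled copy of a family with $T\geq\kappa'|J|$. Add the interval $I_0=(-1/2,1/2)$, with centre $\lambda_0=0$. The whole family has $T\leq2D\kappa$, so
\[
h_0\leq2D\kappa-(2D-1)\kappa'.
\]
On the other hand, as the mesh of the division tends to zero, \eqref{eq:rec} gives
\[
\frac1{h_0}\leq\mu-\kappa'\int_{1/2\leq|t|\leq D}\frac{dt}{t^2}+o(1)=\mu-\kappa'\Big(4-\frac2D\Big)+o(1).
\]
Combine the two bounds, and let first the mesh tend to zero, then $\kappa'\to\kappa$, and then $D\to\infty$. The result is $\mu\geq4\kappa+1/\kappa\geq4$. Hence $\mu_0\geq4$.

Finally, for these families and $c_n=|I_n|$, inequality \eqref{eq:amgm} gives $\beta\leq2$, while we have just shown that $\|A\|$ can be arbitrarily close to $4$. So the constant in (b) is best possible.
\end{proof}

\section{A proof of the formula for \texorpdfstring{$C$}{C}}
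\label{sec:formula}

In a configuration $B$ the intervals of length $c_n$ centred at the $\lambda_n$ are disjoint. We will use this, together with the bounds
\begin{equation}
\label{eq:trivial}
\sum_nc_n\leq|E_B|,\qquad 0<V_m\leq\frac2{c_m},\qquad C\leq4.
\end{equation}
A configuration with one point has $\Lambda(B,\kappa)=2\kappa+1/(2\kappa)$.

The first proposition deduces \eqref{eq:improved} from \eqref{eq:MV} for many more points.

\begin{proposition}
\label{prop:fill}
Let $M\geq1$ and $k\geq6$ be integers, and let $N=(4k^2M)^{k^2}$. Then $K_M\leq C_N+O(1/k)$, with an absolute implied constant. In particular $K_M\leq C$.
\end{proposition}

\begin{proof}
Fix $\mu$ with $C_N<\mu\leq5$, and put $q_n=\mu/c_n$. Every configuration with at most $N$ points is stable, with $h_n\leq c_n/(\mu-C_N)$. Let $L=4k^2M$, and for $0\leq j\leq k^2$ define
\[
\kappa_j=\sup_{\#B\leq L^j}\frac{T(B)}{|E_B|}.
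\]
These numbers are finite by \eqref{eq:trivial}. They are nondecreasing, and $\kappa_0=1/(2\mu)\geq1/10$.

Fix $j<k^2$ and put $\kappa=\kappa_j-k^{-2}$, so that $\kappa\geq1/14$. Choose a configuration $B'$ with at most $L^j$ points and $T(B')\geq\kappa|E_{B'}|$. The map $x\mapsto|E_{B'}\cap(-\infty,x]|$ is nondecreasing, increases no distance, and is a translation on each interval $(\lambda_n-c_n,\lambda_n+c_n)$. So it carries $B'$ to a configuration with the same weights and the same value of $|E_{B'}|$. By Lemma \ref{lem:compare}(c) it does not decrease $T$. We may therefore assume that $E_{B'}$ is an interval with finitely many points removed.

Now let $B$ be any configuration with at most $M$ points, and put
\[
\Omega=\bigcup_{n\in B}(\lambda_n-kc_n,\lambda_n+kc_n)\setminus E_B.
\]
The points $\lambda_n+\nu c_n/k$, with $n\in B$ and integers $|\nu|\leq k^2$, cut $\Omega$ into at most $M(2k^2+1)$ open intervals $J$, apart from finitely many points. Fill each $J$ with a scaled copy of $B'$, which has $T\geq\kappa|J|$. Let $F$ be the union of the copies. Then $B\cup F$ is a configuration with at most $L^{j+1}$ points.

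Let $m\in B$. Each $J$ within distance $kc_m$ of $\lambda_m$ has length at most $c_m/k$, and is at distance at least $c_m$ from $\lambda_m$. Hence, using \eqref{eq:trivial},
\[
\sum_{n\in F}\frac{h_n(F)}{d_{mn}^2}\geq\frac{\kappa}{(1+1/k)^2}\int_{\substack{t\notin E_B\\|t-\lambda_m|\leq kc_m}}\frac{dt}{(t-\lambda_m)^2}\geq\kappa\Big(V_m-\frac6{kc_m}\Big).
\]
By Lemma \ref{lem:compare}(a), $B$ is stable for
\[
q'_m=\frac{\mu+6\kappa/k}{c_m}-\kappa V_m,
\]
and
\[
T(B,q')+\kappa|\Omega|\leq T(B\cup F,q)\leq\kappa_{j+1}(|E_B|+|\Omega|).
\]
Since $|E_B|+|\Omega|\leq2k|E_B|$ by \eqref{eq:trivial}, it follows that
\begin{equation}
\label{eq:almost}
T(B,q')\leq\big(\kappa+2k(\kappa_{j+1}-\kappa)\big)|E_B|.
\end{equation}

When $B$ is a single point, the positivity of $q'$ gives $\kappa<\mu$. So $\kappa_j\leq6$ for every $j<k^2$, and some $j\leq k^2-2$ has $\kappa_{j+1}-\kappa_j\leq6/(k^2-1)$. Fix this $j$, which does not depend on $B$. Then \eqref{eq:almost} gives $T(B,q')\leq(1+O(1/k))\kappa|E_B|$.

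Let $Q'=\diag(q')+iH$. Stability gives $w^*Q'w\leq2\sum q_n'|w_n|^2\leq20\sum|w_n|^2/c_n$. So by Lemma \ref{lem:rec}(a),
\[
\frac1{\kappa|E_B|}\Big|\sum_nw_n\Big|^2\leq w^*Q'w+O(1/k)\sum_n\frac{|w_n|^2}{c_n}.
\]
Applying this to $w$ and to $\overline w$ gives $\Lambda(B,\kappa)\leq\mu+O(1/k)$. Now let $\mu\to C_N$. The last assertion follows on letting $k\to\infty$.
\end{proof}

The second proposition goes in the opposite direction. Its choice of cuts is an instance of the shifting strategy of Hochbaum and Maass \cite{HoMa}, used here both in scale and in position.

\begin{proposition}
\label{prop:cut}
If $k\geq14$ is an integer and $M=k^{2k}$, then $C\leq(kK_M+20)/(k-13)$.
\end{proposition}

\begin{proof}
Take $\mu$ with $K_M<\mu\leq5$, and take $\kappa$ such that \eqref{eq:improved} holds for all configurations with at most $M$ points. The case of one point gives $\kappa\leq5/2$. Put $\varepsilon=1/k$. Every configuration $B$ with at most $M$ points is stable for $q'_n=(\mu+\varepsilon)/c_n-\kappa V_n$, and \eqref{eq:improved} and Lemma \ref{lem:rec}(a) give
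\begin{equation}
\label{eq:block}
h_n(B,q')\leq kc_n,\qquad T(B,q')\leq\kappa|E_B|.
\end{equation}

Consider any finite set of at least two points. Let $A$ be the Hermitian matrix with zero diagonal and entries $i\sqrt{\delta_m\delta_n}/(\lambda_m-\lambda_n)$. Its spectrum is symmetric, so it has a unit eigenvector $z$ with eigenvalue $\|A\|$. We must bound $\|A\|$. Call $|z_n|^2$ the mass of the point $\lambda_n$. We will delete points of small total mass and divide the rest into blocks.

\emph{Cutting in scale.} Let $R=k^2$ and $s_n=\lfloor\log\delta_n/\log R\rfloor$. For some $r$, the points with $s_n\equiv r$, $r+1$ or $r+2\pmod k$ have mass at most $3\varepsilon$. Delete them. After a dilation we may assume that $r=0$. Each remaining point then has a \emph{level} $\ell\in\mathbb Z$, defined by
\[
R^{3-k}D_\ell\leq\delta_n<D_\ell,\qquad D_\ell=R^{k\ell}.
\]
The numbers $\delta_n$ always refer to the original set. Points of level greater than $\ell$ have $\delta_n\geq R^3D_\ell$.

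\emph{Cutting in position.} For each $\ell$, divide $\R$ into consecutive cells of length $RD_\ell$, and delete the points of level $\ell$ in every $k$th cell. We choose the residue class of these cells so that at most a fraction $\varepsilon$ of the mass of level $\ell$ is lost. A \emph{block} is a nonempty set consisting of all points of level $\ell$ between two consecutive deleted cells.

Give the points the weights $c_n=(1-\varepsilon)\delta_n$. A block $B$ of level $\ell$ is then a configuration with at most $(k-1)R^{k-2}+1\leq M$ points, and $\operatorname{diam}E_B\leq k^3D_\ell$.

The sets $E_B$ are pairwise disjoint. Indeed, two blocks of the same level $\ell$ are at distance at least $RD_\ell$. If $n$ has lower level than $m$, then $c_n\leq\varepsilon\delta_m$, so $c_m+c_n\leq\delta_m\leq d_{mn}$.

\emph{Interaction of the blocks.} Let $m$ lie in a block $B$ of level $\ell$, and let $V_m$ be formed with respect to $B$. If $B'$ is a block of lower level, then $E_{B'}$ has diameter at most $\varepsilon c_m$ and is at distance at least $c_m$ from $\lambda_m$. So by \eqref{eq:block},
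\[
\sum_{n\in B'}\frac{h_n(B',q')}{d_{mn}^2}\leq\kappa(1+\varepsilon)^2\int_{E_{B'}}\frac{dt}{(t-\lambda_m)^2}.
\]
By disjointness and \eqref{eq:trivial}, the blocks of lower level together contribute at most
\[
\kappa(1+\varepsilon)^2V_m\leq\kappa V_m+15\varepsilon/c_m.
\]

Every point $n$ of another block of level at least $\ell$ has $d_{mn}\geq k^2c_m$. By convexity, $c_n/d_{mn}^2$ is at most the integral of $(t-\lambda_m)^{-2}$ over the interval of length $c_n$ centred at $\lambda_n$. These intervals are disjoint and lie in $\{|t-\lambda_m|\geq k^2c_m/2\}$. So by the first bound in \eqref{eq:block}, all such points together contribute at most $k\cdot4/(k^2c_m)=4\varepsilon/c_m$.

Now apply Lemma \ref{lem:compare}(b) with
\[
q_m=\frac{\mu+20\varepsilon}{c_m},\qquad U_m=\kappa V_m+\frac{19\varepsilon}{c_m},
\]
so that $q-U=q'$. The set of undeleted points is stable for $q$. Hence the corresponding submatrix of $A$ has norm at most $(\mu+20\varepsilon)/(1-\varepsilon)$.

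Let $e$ be the part of $z$ supported on the deleted points, so that $\|e\|^2\leq4\varepsilon$. Then $\|z-e\|\leq1$ and
\[
(z-e)^*A(z-e)=\|A\|(1-2\|e\|^2)+e^*Ae\geq(1-12\varepsilon)\|A\|.
\]
Therefore $\|A\|\leq(\mu+20\varepsilon)/(1-13\varepsilon)$. Letting $\mu\to K_M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\kappa\mapsto\sup_{\#B\leq N}\Lambda(B,\kappa)$ is lower semicontinuous and is at least $2\kappa+1/(2\kappa)$. So it attains its infimum $K_N$, which is at most $C$ by Proposition \ref{prop:fill}. The sets on which these functions are at most $C$ are thus compact, nonempty and decreasing in $N$. A common point $\kappa$ satisfies $\Lambda(B,\kappa)\leq C$ for every $B$. Conversely, taking $c_n=\delta_n$ shows that $\sup_B\Lambda(B,\kappa)\geq C$ for every $\kappa$. Since $V_n>0$, equality cannot hold in \eqref{eq:MV} for $w\neq0$. This proves (a).

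The inequalities in (b) are Propositions \ref{prop:fill} and \ref{prop:cut}. Once the order of the points $\lambda_n$ and $\lambda_n\pm c_n$ is fixed, $V_m$ and $|E_B|$ are rational functions of the $\lambda_n$ and $c_n$ with rational coefficients. So $K_N$ is defined by an explicit first-order formula in the ordered field $\R$. Tarski's theorem \cite{Ta} converts such a formula effectively into one without quantifiers, which shows that $K_N$ is algebraic and computes it.

For (c), the two propositions with $M=k^{2k}$ give $C-C_N\ll1/k$ whenever $k\geq14$ and $N\geq(4k^{2k+2})^{k^2}$. For large $N$ we may take $k\asymp(\log N/\log\log N)^{1/3}$.
\end{proof}

\section{A proof of the entropy formula and further commentary}
\label{sec:entropy}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The polynomial $G(x)\prod_n(x-\lambda_n)^2$ has degree $2N-2$ and is strictly positive on $\R$. So on $\R$ it equals $|P(x)|^2$, where $P$ has degree $N-1$ and all its zeros lie in the open lower half-plane. Define $u_n$ by
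\[
f(z)=\frac{P(z)}{\prod_n(z-\lambda_n)}=\sum_n\frac{u_n}{z-\lambda_n}.
\]
Near $\lambda_m$ we have $f(z)=u_m/(z-\lambda_m)+(Hu)_m+O(|z-\lambda_m|)$. Comparing the poles in $|f|^2=G$ gives $|u_m|^2=a_m$ and $\operatorname{Re}(\overline{u_m}(Hu)_m)=0$. Hence there are real numbers $b_m$ with
\begin{equation}
\label{eq:null}
(Hu)_m=-ib_mu_m.
\end{equation}

Consider the rational functions
\[
S_m(z)=\frac{u_m}{(z-\lambda_m)f(z)}=\frac{u_m\prod_{n\neq m}(z-\lambda_n)}{P(z)}.
\]
They are bounded and have no zeros in the open upper half-plane. On $\R$ we have $|S_m|^2=g_m/G$, so $\sum_m|S_m|^2=1$ there. As $y\to0^+$, \eqref{eq:null} gives
\begin{equation}
\label{eq:local}
S_m(\lambda_m+iy)=1-b_my+O(y^2),\qquad S_n(\lambda_m+iy)=O(y)\quad(n\neq m).
\end{equation}
The function $\log|S_m|$ is the Poisson integral of its boundary values, so
\[
-\log|S_m(\lambda_m+iy)|^2=\frac y\pi\int_\R\frac{\log(G/g_m)}{(x-\lambda_m)^2+y^2}\,dx.
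\]
Divide by $y$ and let $y\to0^+$. By \eqref{eq:local} and monotone convergence,
\begin{equation}
\label{eq:b}
b_m=\frac1{2\pi}\int_\R\log\frac{G(x)}{g_m(x)}\,\frac{dx}{(x-\lambda_m)^2}.
\end{equation}
So the right side of \eqref{eq:entropy} is $\sum_mb_ma_m$, and by \eqref{eq:null} this equals $|\HH(u)|$.

To see that no other choice of phases does better we use Pick's necessary condition (see \cite{AgMc}). The map $(\phi_j)\mapsto\sum_jS_j\phi_j$ is a contraction from $(H^2)^N$ to the Hardy space $H^2$ of the upper half-plane. Applying its adjoint to reproducing kernels shows that the kernel
\[
\frac{i}{z-\overline\zeta}\Big(1-\sum_jS_j(z)\overline{S_j(\zeta)}\Big)
\]
is positive semidefinite. Evaluate it at the points $\lambda_m+iy$ and let $y\to0^+$. By \eqref{eq:local} the resulting matrix tends to $\diag(b)+iH$, which is therefore positive semidefinite. Thus $|\HH(w)|\leq\sum_mb_m|w_m|^2$ for all $w$, and (a) follows.

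For (b), suppose first that the $p_n$ exist. Concavity of the logarithm gives $\sum_ng_n\log(G/g_n)\leq\sum_ng_n\log(1/p_n)$. So (a) yields the inequality when no $w_n$ vanishes, and the general case follows by continuity.

Conversely, suppose that the inequality holds. Multiplying $q$ by a constant in $(0,1]$, we may assume that the positive semidefinite matrix $\diag(q)-iH$ has a null vector $v\neq0$. Then $(Hv)_m=-iq_mv_m$. Comparing poles gives
\[
\Big|\sum_n\frac{v_n}{x-\lambda_n}\Big|^2=\sum_n\frac{|v_n|^2}{(x-\lambda_n)^2}\qquad(x\in\R).
\]
If some $v_m$ were zero, then at $x=\lambda_m$ the left side would vanish and the right side would not. So we may apply (a) with $a_n=|v_n|^2$.

The maximum in \eqref{eq:entropy} is then $\sum_nq_na_n$, since $v$ attains this upper bound. Hence $\sum_nb_na_n=\sum_nq_na_n$, and \eqref{eq:null} gives $u^*(\diag(q)-iH)u=0$. So $u$ is also a null vector, and \eqref{eq:null} forces $b=q$. By \eqref{eq:b} we may take $p_n=g_n/G$.
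\end{proof}

\begin{remark}
\label{rem:mean}
Put $w'_n=w_ne^{i\lambda_n\tau}$. Then
\[
\int_0^\tau\Big|\sum_nw_ne^{i\lambda_nt}\Big|^2dt-\tau\sum_n|w_n|^2=-i\big(\HH(w')-\HH(w)\big).
\]
So the error in the mean value theorem for exponential sums is at most twice the right side of \eqref{eq:entropy}. If the $\lambda_n$ are linearly independent over $\mathbb Q$, then Kronecker's theorem lets us bring $w'$ arbitrarily close to $\overline w$. In that case this bound is the exact supremum of the error over all $\tau$ and all phases.
\end{remark}

\begin{remark}
\label{rem:equal}
The simplest configurations are $B_N=\{1,\dots,N\}$ with all weights equal to $1$. They have $|E_{B_N}|=N+1$ and $V_m=1/m+1/(N+1-m)$. Let $\kappa$ attain the minimum in Theorem \ref{thm:main}(a).

For $\mu>C$, inequality \eqref{eq:improved} and Lemma \ref{lem:rec}(a) give $\operatorname{tr}(\mu+iH)^{-1}\leq\kappa(N+1)$. The matrix $iH$ is Toeplitz, with a symbol whose values are uniformly distributed on $[-\pi,\pi]$. By Szeg\H{o}'s distribution theorem \cite{GrSz}, the trace is asymptotic to $\frac N{2\pi}\log\frac{\mu+\pi}{\mu-\pi}$. Hence
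\[
C\geq\pi\coth(\pi\kappa).
\]
Testing \eqref{eq:improved} on $B_3$ with $w=(e^{i\pi/3},1,e^{-i\pi/3})$ gives
\[
3C\geq\frac{5\sqrt3}2+\frac{11\kappa}3+\frac1\kappa.
\]
The first bound for $\kappa\leq1.16$ and the second for $\kappa\geq1.16$ already show that $C>3.145$, above the value suggested by the experiments in \cite{Ro}.

We conjecture that equally spaced configurations suffice in Theorem \ref{thm:main}(a), that is,
\[
C=\min_{\kappa>0}\ \sup_{N\geq1}\Lambda(B_N,\kappa).
\]
The theorem shows that $C$ is at least the right side. We have not proved the reverse inequality.
\end{remark}

\end{document}
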